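\documentclass{amsart}

\usepackage[margin=1.35in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ass}[theorem]{Assumption}
\newtheorem{algorithm}{Algorithm}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
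\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Lip}{\mathrm{Lip}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Analytic sensitivities of reflected diffusions]{Analytic dependence on parameters and sensitivity estimation for reflected diffusions in convex polyhedral domains}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the law of a reflected diffusion in a simple convex polyhedron is a real-analytic function, in total variation, of its drift, its diffusion coefficient and its directions of reflection. This holds at every fixed time and, under a standard stability condition, in steady state. The coefficients are bounded, Lipschitz and uniformly elliptic. The directions of reflection need only satisfy the completely-$\cS$ condition, which is necessary for a semimartingale reflected Brownian motion to exist. Sensitivities of all orders therefore exist for measurable functionals, even in models for which pathwise uniqueness fails. Earlier results for perturbations of the diffusion coefficient or the reflection gave first derivatives of smooth functionals and required a Lipschitz Skorokhod map. We deduce that every parameter has a likelihood ratio weight of finite variance, and that estimating a sensitivity of any order costs only logarithmic factors more than estimating an expectation. The key step is a strict inequality between two exponents attached to each edge of the polyhedron. It yields a regularity theorem for the oblique derivative problem in polyhedral cones of any dimension.
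\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Overview}

Heavy traffic limits of queueing networks and rank-based models of equity markets are described by diffusions that reflect obliquely off the faces of a convex polyhedron. To optimize such a model, or to assess its robustness, one needs its \emph{sensitivities}: the derivatives of expected performance measures with respect to the drift, the diffusion coefficient and the directions of reflection. The measures of interest are often discontinuous, as with overflow probabilities, and are often evaluated in steady state.

Two approaches have been available. The likelihood ratio (LR) method of Yang and Kushner \cite{YK} handles measurable functionals, but it rests on Girsanov's theorem and so applies to the drift alone. Infinitesimal perturbation analysis (IPA) differentiates the sample paths. After work of Mandelbaum and Ramanan \cite{MR} and Dieker and Gao \cite{DG} on the Harrison--Reiman class, Lipshutz and Ramanan proved pathwise differentiability in all parameters \cite{LRpath} and built a Monte Carlo method on it \cite{LRmc}. They later treated the stationary distribution of a reflected Brownian motion (RBM) in a cone \cite{LRstat}, and there they raised the problems of covering state-dependent coefficients and reflection fields, and of finding efficient algorithms. The IPA results concern first derivatives of continuously differentiable functionals, and they require a Lipschitz continuous Skorokhod map.

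The last requirement is restrictive. A semimartingale RBM exists exactly when its reflection matrix is completely-$\cS$ \cite{RW,TW,DW95}. Within that class pathwise uniqueness can fail, even in the quadrant \cite{BB}, and then no pathwise derivative is defined. Apart from explicitly solvable cases, such as \cite{HW,FR}, it appears not to have been known whether expectations are differentiable in the covariance or the reflection for such models. For higher derivatives the question appears to have been open in the Harrison--Reiman class as well.

We show that throughout the completely-$\cS$ class the law of the process is analytic in all of these parameters. The obstacle is the nonsmooth part of the boundary. A perturbation of the covariance acts on the second derivatives of the resolvent, and a perturbation of the reflection acts on its gradient. Both can blow up at the edges, which the process may visit. To each edge we attach an exponent $\alpha_I$ that measures how often the process comes near it, and an exponent $\gamma_I$ that measures the H\"older regularity of harmonic functions there. We prove that $\alpha_I<\gamma_I$ always holds. Exponents chosen in these gaps define a weighted space in which the boundary value problem is an isomorphism and every perturbation is bounded.

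Several ingredients have a history. The exponent $\alpha_I$ plays the role of the wedge parameter of Varadhan and Williams \cite{VW}. Compact operators that pass from one scale to the next were used for cones by Kwon and Williams \cite{KW}, and a related ergodic argument appears in \cite{TW}. Weights adapted to edges come from the elliptic theory in \cite{MaR}. We obtain sectorial bounds by an argument of Kato's type \cite{Kato}, and pass to steady state through a spectral gap as in \cite{HMaj}. Lu and Zhu \cite{LZ} smooth the resolvent from inside the domain in the Harrison--Reiman class, and we use a quantitative form of that device.

The contributions of this work are the following:
\begin{itemize}
\item Analyticity in total variation of the transition law (Theorem \ref{thm:main}) and of the stationary distribution (Theorem \ref{thm:stat}).
\item An estimator for sensitivities of every order (Algorithm \ref{alg} and Theorem \ref{thm:mc}).
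\item Existence of finite-variance LR weights for all parameters (Corollary \ref{cor:score}).
\item The gap between the edge exponents (Theorem \ref{thm:gap}) and the resulting regularity theorem in cones (Theorem \ref{thm:iso}).
\end{itemize}

\subsection{Outline}

Section \ref{sec:setup} introduces the processes and assumptions, and Section \ref{sec:main} states the results. Sections \ref{sec:comp} and \ref{sec:ex} contain a comparison with other methods and some examples. Section \ref{sec:model} states three results on constant-coefficient problems in cones. From these we construct the resolvent in Section \ref{sec:res} and prove the main results in Section \ref{sec:proofs}. The three results themselves are proved in Section \ref{sec:modelproofs}.

\subsection{Notation}

We write $B(x,r)$ for the closed ball, intersected with the state space when there is one, and $\one$ for the vector of ones. We put $\osc_Eu=\sup_{x,x'\in E}|u(x)-u(x')|$. The norm $\norm{f}_\Lip$ is the supremum norm plus the Lipschitz constant. Positive constants $C$ and $c$ may change from line to line.

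A square matrix is \emph{completely-$\cS$} if each principal submatrix $Q$ admits a vector $v>0$ with $Qv>0$, componentwise. This condition is open, and it is preserved by transposition \cite{RW}.

For a function $V\geq0$ and complex-valued functions $f$, measures $\mu$ and kernels $P$, set
$$\norm{f}_V=\sup e^{-V}|f|,\qquad \norm{\mu}_V=\int e^Vd|\mu|,\qquad \norm{P}_V=\sup_xe^{-V(x)}\norm{P(x,\cdot)}_V.$$
The kernels of finite norm form a Banach algebra $\mathbb K_V$. When $V=0$ the last two norms are total variation norms.

\section{Background on reflected diffusions}\label{sec:setup}

\subsection{A parameterized family of reflected diffusions}

Given unit vectors $n_i\in\R^J$ and constants $c_i$, $1\le i\le N$, let $y_i(x)=\ip{x,n_i}-c_i$ and
$$G=\{x\in\R^J:y_i(x)\geq0\text{ for all }i\},\qquad F_i=\{x\in G:y_i(x)=0\}.$$
Put $F_I=\bigcap_{i\in I}F_i$, with $F_\emptyset=G$, and call $I$ \emph{admissible} if $F_I\neq\emptyset$. The \emph{edges} are the sets $F_I$ with $|I|\geq2$.

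Let $\mathbb T$ be the Banach space, normed by $\norm{\cdot}_\Lip$, of bounded Lipschitz functions $\theta=(b,a,d_1,\dots,d_N)$ on $G$, where $b$ and the $d_i$ are vector fields and $a$ is a field of symmetric matrices. Lipschitz functions on $G$ are extended to $\R^J$ by composing with the nearest point projection. We write
$$\cL^\theta=\tfrac12\tr(aD^2)+\ip{b,\nabla},\qquad \cD_i^\theta=\ip{d_i,\nabla}.$$

\begin{defn}\label{def:rd}
A \emph{reflected diffusion} with parameter $\theta$ is a continuous adapted $G$-valued process $Z$, on some filtered probability space with a Brownian motion $W$, such that
$$dZ=b(Z)\,dt+a^{1/2}(Z)\,dW+\sum_{i}d_i(Z)\,dL^i.$$
Here each $L^i$ is continuous, adapted and nondecreasing, starts at zero, and increases only when $Z\in F_i$. We put $\bar L=\sum_iL^i$.
\end{defn}

\subsection{Main assumptions}

The first assumption is in force throughout.

\begin{ass}\label{ass:simple}
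The set $G$ is nonempty, and $\{n_i\}_{i\in I}$ is linearly independent for every admissible $I$.
\end{ass}

\begin{defn}\label{def:U}
Let $U$ be the open set of $\theta\in\mathbb T$ such that $a$ is uniformly positive definite and, for every nonempty admissible $I$, the closure of
$\{(\ip{n_i,d_l(x)})_{i,l\in I}:x\in F_I\}$ consists of completely-$\cS$ matrices.
\end{defn}

\begin{remark}
For constant coefficients, the condition on the $d_i$ is necessary and sufficient for existence from every starting point \cite{RW,TW,DW95}. It therefore holds in the setting of \cite{LRmc}. So does Assumption \ref{ass:simple}, because the derivative projections of that paper exhibit the span of $\{d_i\}_{i\in I}$ as an $|I|$-dimensional complement of $\bigcap_{i\in I}n_i^\perp$.
\end{remark}

The next assumption is used only for steady state results. It refers to the transition kernel $P^\theta_t$ provided by Theorem \ref{thm:main}.

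\begin{ass}[Stability at $\theta_0$]\label{ass:stable}
There are a Lipschitz function $V\ge0$ on $G$ with compact sublevel sets and constants $t_0>0$, $q_0<1$ and $C$ such that $P^{\theta_0}_{t_0}e^V\leq q_0e^V+C$.
\end{ass}

If $G$ is bounded this holds with $V=0$. Section \ref{sec:ex} treats the orthant.

\section{Main results}\label{sec:main}

For $\theta_0\in U$, let $\mathcal O(r)$ be the open ball of radius $r$ about $\theta_0$ in the complexification of $\mathbb T$.

\subsection{Analyticity of the transition law}

\begin{theorem}\label{thm:main}
For each $\theta\in U$, reflected diffusions exist from every starting point, and all of them are Markov processes with the same transition kernel $P_t^\theta$. Let $\theta_0\in U$ and let $V\geq0$ be Lipschitz. There are $r>0$ and $C<\infty$ such that, for every $t>0$, the map $\theta\mapsto P_t^\theta$ extends to a holomorphic map $\mathcal O(r)\to\mathbb K_V$ with
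$$\norm{P_t^\theta}_V\leq Ce^{Ct}.$$
\end{theorem}

The first sentence serves to define $P^\theta_t$; the substance is the holomorphic extension. Taking $V$ to be a multiple of $|x|$, we find that
$$\Theta_t(\theta)=\E\Big[\int_0^tf_1(Z(s))\,ds+f_2(Z(t))\Big]$$
is real analytic on $U$ for all measurable $f_1,f_2$ of at most exponential growth. Finite-dimensional distributions are analytic in total variation as well, since they are bounded multilinear in the kernels.

\subsection{Analyticity of the stationary distribution}

\begin{theorem}\label{thm:stat}
Suppose Assumption \ref{ass:stable} holds at $\theta_0\in U$. There is $r>0$ such that every real $\theta\in\mathcal O(r)$ has a unique stationary distribution $\pi^\theta$, and $\theta\mapsto\pi^\theta$ extends to a bounded holomorphic map on $\mathcal O(r)$ for the norm $\norm{\cdot}_V$. Moreover,
\be\label{eq:erg}\norm{P_t^\theta(x,\cdot)-\pi^\theta}_V\leq Ce^{-ct}e^{V(x)},\qquad \theta\in\mathcal O(r),\ x\in G,\ t>0.\ee
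\end{theorem}

By Cauchy's estimates and \eqref{eq:erg}, sensitivities of every order converge exponentially fast to those of $\pi^\theta$.

\subsection{Numerical algorithm}

Fix $\theta_0\in U$, a unit vector $v\in\mathbb T$, a point $x\in G$ and a bounded measurable $f$. Set $\Phi_t(s)=P_t^{\theta_0+sv}f(x)$. Under Assumption \ref{ass:stable} we also allow $t=\infty$, with $\Phi_\infty(s)=\pi^{\theta_0+sv}(f)$. We estimate $\Phi_t^{(m)}(0)$ for a given $m\geq1$; mixed derivatives follow by polarization. Fix $\varrho\in(0,r/2]$, with $r$ as in the relevant theorem above. Let $p_l$ be the Legendre polynomials and, for $n\geq m$, put
$$k_n(s)=\sum_{l=0}^n(2l+1)\,p_l^{(m)}(0)\,p_l(s).$$
Kernels of this kind go back to Polyak and Tsybakov \cite{PT}.

\begin{algorithm}\label{alg}
Complete the following steps.
\begin{itemize}
\item[1.] Draw $S$ uniformly from $[-1,1]$.
\item[2.] Draw an approximate sample $X$ of $Z(t)$ with parameter $\theta_0+\varrho Sv$.
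\item[3.] Return $\widehat\Phi=\varrho^{-m}k_n(S)f(X)$.
\end{itemize}
\end{algorithm}

One way to carry out step 2 is an Euler scheme with step $\Delta$. Put $Z_0^\Delta=x$ and
$$\Xi_n=Z_n^\Delta+b(Z_n^\Delta)\Delta+a^{1/2}(Z_n^\Delta)\big(W((n+1)\Delta)-W(n\Delta)\big),\qquad Z^\Delta_{n+1}=\Xi_n+\sum_i\xi_{n+1}^id_i(Z_n^\Delta).$$
Here $\xi_{n+1}\in\R_+^N$ is a measurably chosen vector of least norm such that $Z^\Delta_{n+1}\in G$ and $Z_{n+1}^\Delta\in F_i$ whenever $\xi^i_{n+1}>0$. If no such vector exists, set $Z_{n+1}^\Delta=Z_n^\Delta$.

\begin{theorem}\label{thm:mc}
Suppose step 2 satisfies $|\E[f(X)\mid S]-\Phi_t(\varrho S)|\leq\beta$. Then
\be\label{eq:mc}|\E\widehat\Phi-\Phi_t^{(m)}(0)|\leq Cn^{m+1}(2^{-n}+\beta),\qquad \E|\widehat\Phi|^2\leq Cn^{2m+2}.\ee
Under Assumption \ref{ass:stable}, $C$ does not depend on $t\in(0,\infty]$. If $f$ is Lipschitz and $t<\infty$, then $X=Z^\Delta_{\lfloor t/\Delta\rfloor}$ satisfies the hypothesis with $\beta=Ce^{Ct}\Delta^{c}$.
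\end{theorem}

Thus root mean square error $\epsilon$ is achieved with $O(\epsilon^{-2}\log^{2m+2}(1/\epsilon))$ independent samples, each of bias $\epsilon/\log^{m+1}(1/\epsilon)$. For Lipschitz $f$ the total cost is polynomial in $1/\epsilon$. By \eqref{eq:erg} the same is true in steady state, using a horizon of order $\log(1/\epsilon)$.

\section{Comparison with existing methods}\label{sec:comp}

Changing a constant covariance matrix makes the laws on path space mutually singular, which is why the classical LR method cannot treat that parameter. The law at a single time behaves differently.

\begin{cor}\label{cor:score}
Let $\mu_s=P_t^{\theta_0+sv}(x,\cdot)$ or, under Assumption \ref{ass:stable}, $\mu_s=\pi^{\theta_0+sv}$. There is $\Lambda\in L^2(\mu_0)$ such that
$$\frac{d}{ds}\Big|_{s=0}\int f\,d\mu_s=\int f\Lambda\,d\mu_0\qquad\text{for all bounded measurable }f.$$
Under Assumption \ref{ass:stable} the variance of $\Lambda$ is bounded uniformly in $t$.
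\end{cor}

\begin{proof}
We use Glaeser's argument for nonnegative functions \cite{Gl}. Write $\mu_s=\sum_ls^l\nu_l$ with $\norm{\nu_l}_0\leq C_0r^{-l}$. The measure $\bar\nu=\sum_l(r/2)^l|\nu_l|$ has mass at most $2C_0$, and $g_l=d\nu_l/d\bar\nu$ satisfies $|g_l|\leq(2/r)^l$. Since $\mu_s\geq0$, we have $\bar\nu$-a.e.
$$0\leq g_0+sg_1+8s^2/r^2\qquad\text{for all }|s|\leq r/4.$$
The choice $s=-r^2g_1/16$ gives $g_1^2\leq32g_0/r^2$. Hence $\Lambda=g_1/g_0$, with $0/0=0$, has the required property and $\int\Lambda^2d\mu_0\leq64C_0/r^2$.
\end{proof}

The weight $\Lambda$ is not explicit, and Algorithm \ref{alg} does not use it. Unlike a finite difference method, the algorithm keeps the perturbation size $\varrho$ fixed and removes bias by increasing $n$. This is why its variance grows only logarithmically with the accuracy. Unlike IPA, it needs neither a derivative of $f$ nor a coupling of different parameters.

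\begin{remark}
The results of \cite{LRpath,LRmc} allow coefficients of linear growth and perturbations of the initial condition, which we do not treat. Our radius $r$ and the exponent $c$ in Theorem \ref{thm:mc} are not explicit, and we make no claim about dependence on the dimension. The question in \cite{LRmc} of sampling the derivative process exactly is not addressed here.
\end{remark}

\section{Examples}\label{sec:ex}

\subsection{RBM in the orthant}

Let $G=\R_+^J$ and let $\theta_0$ be constant. Suppose every solution of the Skorokhod problem with input $x+bt$ tends to the origin. Dupuis and Williams \cite{DW94} construct a function $\mathsf V$ that is homogeneous of degree one, positive and $C^2$ off the origin, with $\ip{b,\nabla\mathsf V}\leq-c$ and with $\ip{d_i,\nabla\mathsf V}\leq-c$ on $F_i$. Smooth it near the origin and let $V$ be a small multiple of the result. Then $\cL^{\theta_0}e^V\leq-c'e^V+C$, and $\cD_i^{\theta_0}e^V\leq C$ on $F_i$. Since $\E\bar L(1)$ is bounded by \eqref{eq:osc} below, It\^o's formula gives Assumption \ref{ass:stable}, as in \cite{BL}.

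All stationary probabilities and moments are therefore analytic near $\theta_0$. This covers every stable Harrison--Reiman model. In particular, expansions about the product-form models of \cite{HW} in that class converge.

\subsection{Models without pathwise uniqueness}

In the quadrant take $d_1=(1,r_2)$ and $d_2=(-r_1,1)$ with $r_1,r_2>0$. The reflection matrix is always completely-$\cS$. Bass and Burdzy \cite{BB} show that pathwise uniqueness fails for a range of $(r_1,r_2)$. By Theorem \ref{thm:main}, the law at any fixed time is analytic for all $r_1,r_2>0$, so it has no singularity where pathwise uniqueness is lost.

\subsection{Rank-based models}

The ranked log-capitalizations in the Atlas model \cite{BFK} form an RBM in a Weyl chamber with normal reflection. The matrices in Definition \ref{def:U} are then positive definite, hence completely-$\cS$. Quantities such as the probability that the largest stock holds half the market at time $t$ are therefore analytic in the growth rate and the volatility.

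\section{The model problem in a cone}\label{sec:model}

\subsection{Models and their perturbations}

A \emph{model} consists of an integer $0\leq k\leq J$, a positive definite matrix $a$, and vectors $d_1,\dots,d_k\in\R^J$ such that $(d_l^i)_{i,l\leq k}$ is completely-$\cS$. Its state space is
$$K=\{x\in\R^J:x^i\geq0\text{ for }i\leq k\},$$
with faces $F_i$. Its operators are $\cL=\frac12\tr(aD^2)$ and $\cD_i=\ip{d_i,\nabla}$.

By \cite{TW,DW95}, the driftless RBM with these data exists, is unique in law, and is a Feller continuous strong Markov process. Denote its laws by $\P_x$ and its semigroup by $P_t$. Uniqueness implies invariance under Brownian scaling and under translations that preserve $K$. For $I\subseteq\{1,\dots,k\}$, the \emph{submodel} $I$ retains only the faces in $I$. The two RBMs have the same law until a deleted face is hit.

\begin{defn}
Let $\cP(\eta,\ve)$ be the class of continuous $K$-valued semimartingales, on any filtered space and with any initial law, of the form
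\be\label{eq:class}dZ=\tilde b\,dt+dM+\sum_i\tilde d_i\,dL^i,\qquad d\ip{M}=\tilde a\,dt.\ee
Here $M$ is a continuous local martingale, the coefficients are progressively measurable with $|\tilde b|,|\tilde a-a|,|\tilde d_i-d_i|\leq\eta$, and $L^i$ is continuous and nondecreasing, starts at zero, and increases only when $Z^i\leq\ve$.
\end{defn}

The class is preserved by restarting at a stopping time $\tau$ and conditioning on an event in $\F_\tau$. For $r\leq1$, the scaling $Z\mapsto r^{-1}Z(r^2\,\cdot)$ maps it into $\cP(\eta,\ve/r)$. A process that meets the requirements up to a stopping time can be continued as the model RBM, so bounds for the class apply up to that time.

We use the oscillation inequality of \cite[Theorem 5.1]{Wi}. It states that if $z=\psi+Ql$ stays in the orthant, $Q$ is completely-$\cS$, and each $l^i$ is nondecreasing and increases only when $z^i\leq\ve$, then $\osc z+\osc l\leq C(\osc\psi+\ve)$ on every time interval. Include $\sum_i\int(\tilde d_i-d_i)dL^i$ in $\psi$ and absorb its contribution. For small $\eta$ this gives
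\be\label{eq:osc}\osc_{[s,t]}Z+\osc_{[s,t]}\bar L\leq C\big(\osc_{[s,t]}M+t-s+\ve\big).\ee
Two consequences will be used repeatedly. Let $\tau$ be a stopping time.
\begin{itemize}
\item[(a)] If $\ve\leq r\leq1$, then $\E[\bar L(\tau+r^2)-\bar L(\tau)\mid\F_\tau]\leq Cr$.
\item[(b)] If $\ve$ is small, the time needed after $\tau$ to travel a given distance exceeds a positive constant with conditional probability at least $1/2$.
\end{itemize}

\subsection{Two exponents}

For a closed set $E$, let $\cN(E,r)$ be the largest number of times in $[0,1]$, pairwise at least $r^2$ apart, at which $Z\in E$. This is a bounded upper semicontinuous function of the path. It is attained by the \emph{greedy times}
$$\tau_1=\inf\{t\geq0:Z(t)\in E\},\qquad\tau_{j+1}=\inf\{t\geq\tau_j+r^2:Z(t)\in E\}.$$
A bounded Borel function $v$ is \emph{harmonic} in a ball if $v(x)=\E_xv(Z(\tau))$ for every $x$ in the ball, where $\tau$ is the hitting time of the bounding sphere.

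Let $|I|\geq2$ and $Q_I(r)=\{x:x^i\leq r\text{ for }i\in I\}$. For the RBM of the submodel $I$, define
$$\mathsf n_I(r)=\sup_x\E_x\cN(Q_I(r),r),\qquad\alpha_I=\inf_{n\geq1}\frac1n\log_2\mathsf n_I(2^{-n})\geq0.$$
Let $\gamma_I$ be the supremum of those $\gamma\leq1$ for which there is $C$ such that
$$\osc_{B(0,s)}v\leq Cs^\gamma\osc_{B(0,1)}v,\qquad 0<s\leq1,$$
for all $v$ harmonic in $B(0,1)$ in the submodel $I$.

\begin{theorem}\label{thm:gap}
For every model and every $I$ with $|I|\geq2$, we have $\alpha_I<\gamma_I$.
\end{theorem}

\subsection{Weighted estimates}

Fix $\delta_I\in(\alpha_I,\gamma_I)$ for $|I|\geq2$, and put $\delta_I=0$ for $|I|\leq1$. Let $\delta>0$ be a lower bound for the former. Let $\rho(x)$ be the minimum of $1$ and the second smallest of $x^1,\dots,x^k$, with $\rho=1$ if $k\leq1$. Thus $\rho$ vanishes exactly on the edges. With $I(x,s)=\{i\leq k:x^i\leq s\}$, define
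$$\omega(x,r)=\exp\Big(-\int_r^1\delta_{I(x,s)}\frac{ds}{s}\Big),\qquad\omega(x)=\omega(x,0).$$
Directly from the definitions, for $0<s\leq r\leq1$,
\be\label{eq:weights}
\begin{gathered}
\omega(x,r)=\omega(x,r\vee\rho(x)),\qquad \rho\leq\omega\leq\rho^\delta,\qquad \tfrac sr\,\omega(x,r)\leq\omega(x,s)\leq\omega(x,r),\\
\omega(x)=\omega(x,r)\,\omega(x/r),\qquad r\rho(x/r)=\rho(x)\wedge r,\\
\omega(x,r)\leq(1+|x-x'|/r)^k\,\omega(x',r).
\end{gathered}\ee
For the last inequality, note that the scales $s\geq r$ at which $I(x,s)\neq I(x',s)$ are covered by $k$ intervals of length $|x-x'|$.

\begin{prop}\label{prop:occ}
There are $\eta>0$, $\kappa\in(0,1/2]$ and $C$ such that, for all $\ve\in(0,1]$ and $Z\in\cP(\eta,\ve)$,
$$\E\int_0^1\omega(Z,\ve)\Big(\frac{dt}{(\rho(Z)\vee\ve)^{2+\kappa}}+\frac{d\bar L}{(\rho(Z)\vee\ve)^{1+\kappa}}\Big)\leq C.$$
\end{prop}

Let $p=2J$. For $\rho(x)>0$ put
$$[g]_x=\Big(\rho(x)^{-J}\int_{B(x,\rho(x)/2)}|g|^p\Big)^{1/p}.$$
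The ball meets at most one face, and on it $\rho$ and $\omega$ are comparable to their values at $x$. Let $\X$ be the Banach space of continuous complex functions on $K$, locally in $W^{2,p}$ off the edges, with finite norm
$$\norm{u}_\X=\sup|u|+\sup_{\rho(x)>0}\omega(x)^{-1}\big(\rho(x)[\nabla u]_x+\rho(x)^2[D^2u]_x\big).$$
Let $\Y$ be the space of pairs $(g,h)$ of functions on $K$, where $h=(h_1,\dots,h_k)$, with finite norm
$$\norm{(g,h)}_\Y=\sup_{\rho(x)>0}\omega(x)^{-1}\big(\rho(x)^2[g]_x+\rho(x)[h]_x+\rho(x)^2[\nabla h]_x\big).$$
We take $\Y$ modulo the closed subspace on which $g=0$ and each $h_i$ vanishes on $F_i$.

\begin{theorem}\label{thm:iso}
There are $\phi\in(0,\pi/2)$ and $C$ such that, whenever $|\lambda|=1$ and $|\arg\lambda|\leq\pi/2+\phi$, the operator
$$\cA_\lambda u=\big((\lambda-\cL)u,\,(-\cD_iu)_{i\leq k}\big)$$
is an isomorphism from $\X$ onto $\Y$, and $\norm{\cA_\lambda^{-1}}\leq C$.
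\end{theorem}

We also record pointwise bounds for $\norm{u}_\X\leq1$. With $\rho=\rho(x)>0$, $\omega=\omega(x)$, $|x'-x|\leq\rho/2$ and $\ve\leq\rho/2$, the inequalities of Morrey and H\"older give
\be\label{eq:point}
\begin{gathered}
|\nabla u(x')|\leq C\frac\omega\rho,\qquad|\nabla u(x')-\nabla u(x'')|\leq C\frac\omega\rho\Big(\frac{|x'-x''|}{\rho}\Big)^{1/2}\quad\text{for }|x''-x|\le\rho/2,\\
\ve^{-J}\int_{B(x,\ve)}|D^2u|\leq C\Big(\frac\rho\ve\Big)^{1/2}\frac{\omega}{\rho^2}.
\end{gathered}\ee
Since $\rho(x+s\one)\geq s$ for $s\le1$, integrating the first bound in the direction $\one$ shows that $u$ is uniformly $\delta$-H\"older on $K$.

\section{The resolvent in a polyhedral domain}\label{sec:res}

Fix $\theta_0\in U$ and a Lipschitz function $V\geq0$.

\subsection{Localization}

For each admissible $I$, fix affine coordinates on $\R^J$ whose first $|I|$ entries are $y_i$, $i\in I$. In these coordinates, freezing $a$ and $(d_i)_{i\in I}$ at a point of $F_I$ produces a model. By Definition \ref{def:U}, all such models lie in a compact set of models.

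To each model attach $\eta>0$ so small that Proposition \ref{prop:occ} holds, and that Theorem \ref{thm:iso} persists, with twice the constant, for complex variable coefficients (including a drift) within $\eta$ of the model in $\norm{\cdot}_\Lip$. The second requirement can be met by a Neumann series, because such a perturbation has norm $O(\eta)$ from $\X$ to $\Y$. By compactness, finitely many models approximate all the frozen ones to within any prescribed fraction of their own $\eta$. We take $\phi$, $\kappa$ and $\delta$ to be the smallest values over this finite list, and we assume $\kappa\le\delta$.

If $I$ is not admissible, then $\max_{i\in I}y_i$ has a positive infimum on $G$, since linear programs attain their values. If $I$ is admissible, then $\operatorname{dist}(x,F_I)\leq C\max_{i\in I}y_i(x)$ on $G$ by Hoffman's bound \cite{Ho}. A large Brownian dilation leaves this constant and the frozen models unchanged. It makes the drift and all Lipschitz constants of $\theta_0$ as small as we wish. Our conclusions are invariant under dilation, so we may assume the following.

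Let $\{x_j\}$ be a maximal $1$-separated subset of $G$. Then $I_j=\{i:y_i(x_j)\leq20\}$ is admissible, and it carries a model $\theta_j^*$ from the finite list. Let $\tilde\chi_j$ be a smooth cutoff equal to $1$ on $B(x_j,9)$ and supported in $B(x_j,10)$. For all $\theta$ in a ball $\mathcal O=\mathcal O(r)$, the coefficients $\theta_j^*+\tilde\chi_j(\theta-\theta_j^*)$ lie within $\eta/2$ of $\theta_j^*$. The real points of $\mathcal O$ belong to $U$.

Choose a smooth partition of unity $\{\chi_j\}$ on the $\frac12$-neighborhood of $G$, with $\chi_j$ supported in $B(x_j,2)$. Choose cutoffs $\hat\chi_j$ equal to $1$ on $B(x_j,2)$ and supported in $B(x_j,3)$. All these functions have uniformly bounded derivatives, and their supports have bounded overlap. Define $\rho$ on $G$ using the $y_i$ in place of the coordinates. On $B(x_j,10)$ it agrees with the function $\rho$ of the $j$th model.

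\subsection{Construction of the resolvent}

\begin{prop}\label{prop:res}
There are $\lambda_0\geq1$ and operators $\cR_\lambda^\theta$ on the continuous functions of finite $V$-norm, holomorphic in $\theta\in\mathcal O$ and in $\lambda\in\Sigma=\{|\lambda|>\lambda_0,\ |\arg\lambda|<\pi/2+\phi\}$, such that $u=\cR^\theta_\lambda f$ satisfies
\be\label{eq:res}(\lambda-\cL^\theta)u=f,\qquad\cD_i^\theta u=0\text{ on }F_i\text{ off the edges},\qquad\norm{u}_V\leq\frac{C}{|\lambda|}\norm{f}_V.\ee
For bounded $f$ we have $u=\sum_j\hat\chi_ju_j$, where $\norm{u_j}_\X\leq C|\lambda|^q\sup|f|$ in the $j$th model and $q$ is a constant.
\end{prop}

\begin{proof}
Put $\ell=|\lambda|^{-1/2}$ and introduce the rescaled norms
$$\norm{u}_{\X,\ell}=\norm{u(\ell\,\cdot)}_\X,\qquad\norm{(g,h)}_{\Y,\ell}=\norm{(\ell^2g(\ell\,\cdot),\ell h(\ell\,\cdot))}_\Y.$$
By \eqref{eq:weights} they are equivalent to the original norms, with constants bounded by a power of $1/\ell$. Let $\cA_j$ be the operator of Theorem \ref{thm:iso} with coefficients $\theta_j^*+\tilde\chi_j(\theta-\theta_j^*)$. By scaling it is invertible, and its inverse is uniformly bounded in the rescaled norms. Since $\cA_j$ is affine in $(\theta,\lambda)$, the inverse is holomorphic.

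For $H=(g,h_1,\dots,h_N)$ on $G$, with $h$ locally Lipschitz off the edges, put
$$\norm{H}_\ell=\operatorname*{ess\,sup}\,e^{-V}\big((\rho\wedge\ell)|g|+|h|+(\rho\wedge\ell)|\nabla h|\big).$$
These norms are equivalent for different $\ell$. Since $\omega\geq\rho$, we have $\norm{\chi_jH}_{\Y,\ell}\leq C\ell e^{V(x_j)}\norm{H}_\ell$. Hence $u_j=\cA_j^{-1}(\chi_jH)$ satisfies, by \eqref{eq:point},
\be\label{eq:uj}|u_j|+(\rho\wedge\ell)|\nabla u_j|\leq C\norm{u_j}_{\X,\ell}\leq C\ell e^{V(x_j)}\norm{H}_\ell.\ee
Define
$$\mathcal TH=\sum_j\hat\chi_ju_j,\qquad\mathcal EH=\sum_j\big([\cL^\theta,\hat\chi_j]u_j,\ (u_j\cD_i^\theta\hat\chi_j)_{i}\big).$$
Applying $(\lambda-\cL^\theta,(-\cD_i^\theta)_i)$ to $\mathcal TH$ gives $H-\mathcal EH$, where the $i$th boundary component is read on $F_i$. The commutators are of first order and $V$ is Lipschitz, so \eqref{eq:uj} gives $\norm{\mathcal EH}_\ell\leq C\ell\norm{H}_\ell$.

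For $\lambda_0$ large we may therefore set $\cR^\theta_\lambda f=\mathcal T(\mathrm{Id}-\mathcal E)^{-1}(f,0)$. This is holomorphic in $(\theta,\lambda)$. Since $\norm{(f,0)}_\ell\leq\ell\norm{f}_V$, \eqref{eq:res} follows from \eqref{eq:uj}. The construction does not depend on $V$, and the case $V=0$ gives the last assertion.
\end{proof}

\subsection{Identification of the resolvent}

\begin{defn}
Let $\theta\in\mathcal O$ be real and let $\zeta$ be a stopping time. A continuous process $Z$ of the form \eqref{eq:class}, with $Z(0)\in G$, is an \emph{$\ve$-solution up to $\zeta$} if until that time it stays within $\ve$ of $G$, its coefficients are within $\ve$ of $\theta(Z)$, and $L^i$ increases only when $y_i(Z)\leq\ve$.
\end{defn}

A reflected diffusion is an $\ve$-solution for every $\ve>0$, with $\zeta=\infty$.

Choose uniformly bounded vectors $\nu_j$ with $\ip{n_i,\nu_j}=3$ for $i\in I_j$, and let $\ve$ be small. Suppose $|Z(\tau)-x_j|\leq7$ at a stopping time $\tau$. Then, until $Z$ has moved a unit distance or time $\zeta$ is reached, $Z(\tau+\cdot)+\ve\nu_j$ belongs to $\cP(\eta,4\ve)$ for the $j$th model. Divide time into \emph{rounds}, each ending when $Z$ has moved a unit distance or a unit of time has passed. If $T_n$ are the starting times of the rounds, consequence (b) of \eqref{eq:osc} gives
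\be\label{eq:rounds}\E\Big[\sum_ne^{-T_n}1_{\{T_n<\zeta\}}\,\Big|\,\F_0\Big]\leq C.\ee

\begin{prop}\label{prop:verify}
Let $Z$ be an $\ve$-solution up to $\zeta$, with $\ve$ small. If $f$ is bounded and Lipschitz and $\re\lambda>\lambda_0$, then
$$\Big|\cR^\theta_\lambda f(Z(0))-\E\Big[\int_0^\zeta e^{-\lambda t}f(Z(t))\,dt\,\Big|\,\F_0\Big]\Big|\leq C|\lambda|^q\norm{f}_\Lip\big(\ve^\kappa+\E[e^{-\zeta}\mid\F_0]\big).$$
\end{prop}

\begin{proof}
Let $u=\cR^\theta_\lambda f$, normalized so that $|\lambda|^q\norm{f}_\Lip=1$. Let $\omega_j$ be the weight of the $j$th model, and put $\bar\omega(x)=\sum_{j:|x-x_j|\leq5}\omega_j(x)$. By Proposition \ref{prop:res}, $u$ is uniformly $\delta$-H\"older and satisfies \eqref{eq:point} on $G$ with $\bar\omega$ in place of $\omega$.

For $x$ within $\ve$ of $G$, put $x'=x+\ve\sum_j\chi_j(x)\nu_j$. Then $y_i(x')\geq2\ve$ for all $i$. Let $\varphi_\ve$ be a standard mollifier supported in the ball of radius $\ve$, and set
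$$u^\ve(x)=(u*\varphi_\ve)(x'),\qquad f^\ve(x)=(f*\varphi_\ve)(x').$$
The function $u^\ve$ is smooth with bounded derivatives. On $G$ it is within $C\ve^\delta$ of $u$, and $|f^\ve-f|\le C\ve$.

Let $\tilde\cL$ be an operator whose coefficients are within $\ve$ of those of $\cL^\theta$ at $x$. By the chain rule and the Lipschitz continuity of $\theta$, the difference between $\tilde\cL u^\ve(x)$ and $((\cL^\theta u)*\varphi_\ve)(x')$ is at most $C\ve$ times the average of $|\nabla u|+|D^2u|$ over $B(x',\ve)$. So \eqref{eq:res} and \eqref{eq:point} give
\be\label{eq:interr}|(\lambda-\tilde\cL)u^\ve(x)-f^\ve(x)|\leq C\ve^{1/2}\,\bar\omega(x')\rho(x')^{-2}.\ee

Next suppose that $y_i(x)\leq\ve$ and $|\tilde d_i-d_i(x)|\leq\ve$. We claim that
\be\label{eq:bderr}|\ip{\tilde d_i,\nabla u^\ve(x)}|\leq C\Big(\frac{\ve}{\rho(x')}\Big)^{1/2}\frac{\bar\omega(x')}{\rho(x')}.\ee
If $\rho(x')\leq20\ve$, this is the gradient bound in \eqref{eq:point}. Otherwise each point of $B(x',\ve)$ is within $5\ve$ of a point of $F_i\cap B(x',\rho(x')/2)$. There $\cD_i^\theta u$ vanishes, and the H\"older bound in \eqref{eq:point} proves the claim.

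Apply It\^o's formula to $e^{-\lambda t}u^\ve(Z(t))$ up to $\zeta$. By \eqref{eq:interr} and \eqref{eq:bderr}, it suffices to show that
$$\E\Big[\int_0^\zeta e^{-t}\,\bar\omega(Z')\big(\rho(Z')^{-2-\kappa}dt+\rho(Z')^{-1-\kappa}d\bar L\big)\,\Big|\,\F_0\Big]\leq C.$$
Only boundedly many $j$ contribute during one round. For each of them, \eqref{eq:weights} shows that $\omega_j(Z')$ and $\rho(Z')$ are comparable to $\omega_j(Z+\ve\nu_j,4\ve)$ and $\rho(Z+\ve\nu_j)\vee4\ve$. Proposition \ref{prop:occ} thus bounds the contribution of each round, and \eqref{eq:rounds} completes the proof.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{The Euler scheme as an approximate solution}\label{sec:euler}

Let $\theta\in\mathcal O$ be real. We first show that $\xi_{n+1}$ exists and satisfies $|\xi_{n+1}|\leq C|\Xi_n-Z_n^\Delta|$ whenever $|\Xi_n-Z_n^\Delta|$ is small.

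Let $I$ be the set of faces within a small fixed distance of $Z_n^\Delta$, and let $Q=(\ip{n_i,d_l(Z_n^\Delta)})_{i,l\in I}$. Such matrices lie in a compact set of completely-$\cS$ matrices. By \cite{Co}, the linear complementarity problem for a completely-$\cS$ matrix is always solvable. So there is $\xi\geq0$ such that $y_i(\Xi_n)+(Q\xi)^i\geq0$ for $i\in I$, with equality on the support $I'$ of $\xi$. Multiply these equalities by a positive vector $v$ with $v^TQ_{I'}>0$, where $Q_{I'}$ is the principal submatrix. As $y_i(Z_n^\Delta)\geq0$, this gives $|\xi|\leq C|\Xi_n-Z_n^\Delta|$. The constraints outside $I$ then hold automatically.

Define a continuous process $\tilde Z$ of the form \eqref{eq:class}, started at $x$, as follows. On $[n\Delta,(n+1)\Delta]$ use the drift $b(Z_n^\Delta)$ and the noise $a^{1/2}(Z_n^\Delta)dW$. On the same interval, spread the previous push $\sum_i\xi_n^id_i(Z_{n-1}^\Delta)$ uniformly over time, with $\xi_0=0$. Let $\zeta$ be the first time that the increment of $W$ within one step has size $\Delta^{1/3}$.

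For small $\Delta$ we have $\E e^{-\zeta}\leq C\Delta$, and until time $\zeta$ we have $|\tilde Z(t)-Z^\Delta_{\lfloor t/\Delta\rfloor}|\leq C\Delta^{1/3}$. Hence $\tilde Z$ is an $\ve$-solution up to $\zeta$, with $\ve=C\Delta^{1/3}$.

\subsection{Proof of Theorem \ref{thm:main}}

Applying \eqref{eq:osc} in each round shows that the laws of $(\tilde Z,L,W)$ are tight as $\Delta\downarrow0$. The equation and the conditions on $L$ pass to the limit, so every limit point satisfies Definition \ref{def:rd}. This proves existence.

For $\theta\in\mathcal O$ and $t>0$ define
$$P_t^\theta=\frac1{2\pi\mathrm i}\int_\Gamma e^{\lambda t}\,\cR_\lambda^\theta\,d\lambda,$$
where $\Gamma$ is the boundary of $\{|\lambda|\geq\lambda_0+1/t,\ |\arg\lambda|\leq(\pi+\phi)/2\}$, oriented upward. By \eqref{eq:res}, the integral converges in operator norm, is holomorphic in $\theta$, and has norm at most $Ce^{\lambda_0t}$. By Cauchy's theorem it is continuous in $t>0$, and its Laplace transform is $\cR^\theta_\lambda$ for large real $\lambda$. Restrict it to continuous $f$ such that $e^{-V}f$ vanishes at infinity. The Riesz representation theorem identifies such operators isometrically with kernels, so we obtain a holomorphic map into $\mathbb K_V$ with the stated bound.

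Now let $\theta$ be real and let $Z$ be any reflected diffusion with parameter $\theta$. Apply Proposition \ref{prop:verify} to $Z(s+\cdot)$ and let $\ve\downarrow0$. For compactly supported Lipschitz $f$ this gives
$$\int_0^\infty e^{-\lambda t}\,\E[f(Z(s+t))\mid\F_s]\,dt=\cR_\lambda^\theta f(Z(s)).$$
By uniqueness of Laplace transforms, $\E[f(Z(s+t))\mid\F_s]=P_t^\theta f(Z(s))$. Thus $Z$ is Markov with transition kernel $P_t^\theta$. \qed

\subsection{Proof of Theorem \ref{thm:stat}}

We first check that on each compact set, $P^{\theta_0}_{t_0}(x,\cdot)$ dominates a fixed nonzero measure. The proof of Lemma \ref{lem:support} below applies. It uses a bound on $\E\bar L(t_0)$, which follows from \eqref{eq:osc} and \eqref{eq:rounds}. It also uses positivity of the killed transition density in the interior, which holds for uniformly elliptic Lipschitz coefficients.

Harris' theorem \cite{HMat} states that this minorization on sublevel sets, together with the drift condition in Assumption \ref{ass:stable}, implies geometric convergence in $\norm{\cdot}_V$. Hence there is $T$ such that $\norm{\mu P_T^{\theta_0}}_V\leq\frac14\norm{\mu}_V$ for all measures $\mu$ of total mass zero. By Theorem \ref{thm:main}, the same holds with $\frac12$ in place of $\frac14$ for all $\theta$ in a smaller ball $\mathcal O(r)$.

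The identities $P_t^\theta1=1$ and $P_{s+t}^\theta=P_s^\theta P_t^\theta$ extend from real to complex $\theta$ by analyticity. Therefore
\be\label{eq:zero}\norm{\mu P_t^\theta}_V\leq Ce^{-ct}\norm{\mu}_V\qquad\text{whenever }\mu(G)=0,\ \theta\in\mathcal O(r).\ee
It follows that, for fixed $x_0$, the measures $P_{nT}^\theta(x_0,\cdot)$ converge uniformly on $\mathcal O(r)$. The limit $\pi^\theta$ is bounded and holomorphic, has mass one, and is invariant under $P_T^\theta$. The measure $\pi^\theta P_s^\theta-\pi^\theta$ has mass zero and is invariant under $P_T^\theta$, so it vanishes. Applying \eqref{eq:zero} to $\delta_x-\pi^\theta$ gives \eqref{eq:erg}. For real $\theta$, this shows that $\pi^\theta$ is the unique stationary distribution. \qed

\subsection{Proof of Theorem \ref{thm:mc}}

By orthogonality, $\E[k_n(S)g(S)]=g^{(m)}(0)$ for every polynomial $g$ of degree at most $n$. Since $|p_l|\leq1$ on $[-1,1]$, Bernstein's inequality gives $|p_l^{(m)}(0)|\leq Cl^m$. Hence
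$$\E k_n(S)^2=\sum_{l\leq n}(2l+1)p_l^{(m)}(0)^2\leq Cn^{2m+2}.$$
The function $\Phi_t(\varrho\,\cdot)$ is bounded and holomorphic on the disc of radius $2$. So it differs from its Taylor polynomial of degree $n$ by at most $C2^{-n}$ on $[-1,1]$. The Cauchy--Schwarz inequality now gives \eqref{eq:mc}. Under Assumption \ref{ass:stable}, the bound on the disc is uniform in $t$ by \eqref{eq:erg}.

For the last assertion, take $\tilde Z$, $\zeta$ and $\ve$ from Section \ref{sec:euler}. Put
$$D(t)=e^{-(\lambda_0+1)t}\big(\E f(\tilde Z(t\wedge\zeta))-P_t^\theta f(x)\big)1_{\{t\geq0\}}.$$
By Proposition \ref{prop:verify}, the Fourier transform of $D$ at frequency $z$ is bounded by $C(1+|z|)^q\ve^\kappa$. By \eqref{eq:osc}, $|D(t)-D(t')|\leq C(|t-t'|^{1/2}+\ve)$. Comparing $D$ with its convolution against a Gaussian of width $s\le1$ gives
$$|D|\leq C(\ve^\kappa s^{-q-1}+s^{1/2}+\ve).$$
Take $s=\ve^{\kappa/(q+2)}$. Finally, $\E f(\tilde Z(t\wedge\zeta))$ and $\E f(Z^\Delta_{\lfloor t/\Delta\rfloor})$ differ by at most $C(\ve+e^t\Delta)$. All constants are uniform over real $\theta\in\mathcal O$. \qed

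\section{Proofs for the model problem}\label{sec:modelproofs}

\subsection{The gap between the exponents}

\begin{lem}\label{lem:support}
Fix a model and $A\geq1$. There are $c>0$ and $C_0$ with the following property. If $x,z\in K$, $|x-z|\leq A$, $z^i\geq2/A$ for all $i\leq k$, and $t\in[1/A,A]$, then
$$\P_x\Big(Z(t)\in E,\ \sup_{s\leq t}|Z(s)-x|<C_0\Big)\geq c\operatorname{Leb}(E)\qquad\text{for Borel }E\subseteq B(z,1/A).$$
\end{lem}

\begin{proof}
Apply It\^o's formula to $\psi(Z^i)$, where $\psi'(s)=(1-s/\epsilon)^+$. By \eqref{eq:osc}, the expected time in $[0,1]$ during which $Z^i<\epsilon$ is at most $C\epsilon$. So for small $\epsilon$ and large $C_1$ the following has probability at least $1/2$: by time $1/(2A)$, and before moving a distance $C_1$, the process reaches a point at distance at least $\epsilon$ from every face. From there it is a Brownian motion until it hits $\partial K$. Its density, killed on leaving a thin tube around a segment leading to the target ball, is bounded below.
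\end{proof}

Two starting points within distance $r$ therefore have laws at time $r^2$ with a common component of mass $c$, carried by paths that stay within $Cr$. Iterating over scales, we find $\gamma_0>0$ such that every $v$ harmonic in $B(x,r)$ satisfies
\be\label{eq:holder}\osc_{B(x,s)}v\leq C(s/r)^{\gamma_0}\osc_{B(x,r)}v,\qquad s\leq r.\ee
The lemma also shows that the exit time from a unit ball has uniformly geometric tails.

For the rest of this subsection we work in the submodel $I$. The process $Y=(Z^i)_{i\in I}$ is an RBM in the orthant $\R_+^I$, and Lemma \ref{lem:support} applies to it too.

\begin{lem}\label{lem:sub}
Let $\psi$ be continuous on $\R_+^I$, with $\psi(2y)=2^\gamma\psi(y)$ for some $\gamma>0$. Suppose $\psi(Y)$ is a submartingale for every starting point, and $\psi$ is not harmonic in the open orthant. Then $\alpha_I<\gamma$.
\end{lem}

\begin{proof}
There is an open ball $D$, with closure in the open orthant, in which $\psi$ is not harmonic. We can take it so small that the dilates $2^{-n}D$ are disjoint. Let $\tau_D$ be the exit time of $D$. The function
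$$y\mapsto\E_y\psi(Y(\tau_D\wedge\tfrac12))-\psi(y)$$
is nonnegative and continuous in $D$. It is not identically zero, since iteration would then make $\psi$ harmonic in $D$. So it is bounded below by a positive constant on some closed ball $D'\subset D$.

Start $Y$ at $0$, and let $\mathsf A$ be the increasing process in the Doob--Meyer decomposition of $\psi(Y)$. Let $r=2^{-n}$, and let $\tau_j\le1$ be a greedy time for $Q_I(r)$ at separation $r^2$. By Lemma \ref{lem:support} and scaling, $Y(\tau_j+r^2/2)\in rD'$ with conditional probability at least $c$. On that event, consider the interval from $\tau_j+r^2/2$ until $Y$ leaves $rD$ or time $\tau_j+r^2$ is reached. The conditional mean of the increment of $\mathsf A$ over this interval is at least $cr^\gamma$.

These intervals lie in $[0,2]$. They do not overlap for different $j$. Nor do they overlap for different $n$, because the dilates of $D$ are disjoint. Hence
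\be\label{eq:sum}\sum_{n\geq1}2^{-n\gamma}\,\E_0\cN(Q_I(2^{-n}),2^{-n})\leq C\,\E_0\mathsf A(2)<\infty.\ee

It remains to remove the dependence on the starting point. Put $g(y)=\E_y\cN(Q_I(r),r)$. By the strong Markov property, its supremum $\mathsf n_I(r)$ equals its supremum over $Q_I(r)$. A half-open time interval of length $r^2$ contains at most one counted time, so
$$g(y)\leq1+\E_yg(Y(r^2)),\qquad\E_0g(Y(r^2))\leq1+g(0).$$
For $y\in Q_I(r)$, the laws of $Y(r^2)$ under $\P_y$ and $\P_0$ share mass $c$. Thus $g(y)\leq2+g(0)+(1-c)\mathsf n_I(r)$, which gives $c\,\mathsf n_I(r)\leq2+g(0)$. With \eqref{eq:sum}, this shows that $2^{-n\gamma}\mathsf n_I(2^{-n})\to0$. In particular $\mathsf n_I(2^{-n})<2^{n\gamma}$ for some $n\geq1$, and so $\alpha_I<\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
\emph{Step 1: $\alpha_I<1$.} Choose $v$ with $\sum_{i\in I}v^id_l^i>0$ for all $l\in I$, and put $\psi(y)=\ip{v,y}+\epsilon|y|$. For small $\epsilon>0$, this convex function increases in every direction of reflection. It\^o's formula, with $|y|$ smoothed, shows that $\psi(Y)$ is a submartingale. Since $|I|\geq2$, $\psi$ is not harmonic. Lemma \ref{lem:sub} applies with $\gamma=1$.

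\emph{Step 2: an extremal harmonic function.} Let $\sigma_r$ be the hitting time of $\{|x|=r\}$. For bounded Borel functions $f$ on the unit sphere of the submodel, put
$$\mathcal Gf(x)=\E_xf(Z(\sigma_2)/2),\qquad|x|=1.$$
By \eqref{eq:holder}, $\mathcal G$ is compact. If $v$ is harmonic in $B(0,1)$ with boundary values $f$, then $v(2^{-n}x)=\mathcal G^nf(x)$ by scaling. Let $2^{-\gamma}$ be the spectral radius of $\mathcal G$ on functions modulo constants. Then $\gamma\geq\gamma_0$ by \eqref{eq:holder}, and $\gamma_I\geq\gamma\wedge1$. If $\gamma\geq1$, Step 1 finishes the proof, so assume $\gamma<1$.

By compactness there is an eigenvalue $\mu$ with $|\mu|=2^{-\gamma}$. Since $\mu\neq1$, we can add a constant to the eigenfunction to obtain a nonconstant complex $f$ with $\mathcal Gf=\mu f$. The formulas
$$u(x)=\mu^{-n}\,\E_xf(2^{-n}Z(\sigma_{2^n})),\qquad|x|\leq2^n,$$
are consistent in $n$. They define a nonzero continuous function that is harmonic in every ball and satisfies $u(2x)=\mu^{-1}u(x)$. Thus $u(0)=0$, $|u(x)|\leq C|x|^\gamma$, and $u(Z)$ is a martingale.

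\emph{Step 3: $u$ depends only on $(x^i)_{i\in I}$.} Let $z^i=0$ for $i\in I$. The difference operator $v\mapsto v(\cdot+z)-v$ preserves harmonicity. By \eqref{eq:holder} it lowers the order of polynomial growth by $\gamma_0$. Also by \eqref{eq:holder}, a bounded function that is harmonic in every ball is constant. So some iterated difference of $u$ vanishes, and $n\mapsto u(x+nz)$ is a polynomial on the integers. Its growth is sublinear, so it is constant.

\emph{Step 4: $|u|$ is not harmonic in the open orthant.} Suppose it is. Then it is positive there, and we can write $u=|u|e^{\mathrm i\vartheta}$ with $\vartheta$ smooth. The real part of $e^{-\mathrm i\vartheta}\cL u=0$ reads
$$\cL|u|=\tfrac12|u|\ip{a\nabla\vartheta,\nabla\vartheta}.$$
Hence $\vartheta$ is constant and $|u|(Y)$ is a martingale. But then $0=|u|(0)=\E_0|u|(Y(1))>0$, a contradiction.

Since $|u|(Y)$ is a submartingale, Lemma \ref{lem:sub} applies with $\psi=|u|$. It gives $\alpha_I<\gamma\leq\gamma_I$.
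\end{proof}

\subsection{Proof of Proposition \ref{prop:occ}}

Choose $\kappa\in(0,1/2]$ such that $\alpha_I'=\delta_I-3\kappa>\alpha_I$ whenever $|I|\geq2$. Let $n_\ve(E,r)$ be the supremum of $\E\cN(E,r)$ over $\cP(\eta,\ve)$. Every visit to $E$ during $[0,1]$ occurs in a window $[\tau_j,\tau_j+r^2)$ that starts at a greedy time. Restarting and rescaling in each window gives
\be\label{eq:submult}n_\ve(E\cap rE',rs)\leq n_\ve(E,r)\,n_{\ve/r}(E',s),\qquad r,s\le1.\ee

\emph{Step 1: one edge.} We show that in the submodel $I$, for small $\eta$,
\be\label{eq:oneedge}n_\ve(Q_I(s),s)\leq Cs^{-\alpha_I'},\qquad\ve\leq s\leq1.\ee
Fix a dyadic $r<1$ with $\mathsf n_I(r)<r^{-\alpha_I'}$. We claim that $n_\eta(Q_I(r),r)\leq r^{-\alpha_I'}$ if $\eta$ is small enough.

If not, take processes violating this bound along a sequence $\eta\to0$. By restarting at the first greedy time, we may assume that they begin in $Q_I(r)$. By \eqref{eq:osc}, their $I$-coordinates, martingale parts and processes $L$ are jointly tight. In any limit, the martingale part is a Brownian motion in the filtration generated by all three, and $L^i$ increases only on $F_i$. So the limit is the RBM $Y$ with some initial law, by uniqueness in law \cite{TW}. Upper semicontinuity of $\cN$ now contradicts the choice of $r$.

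By \eqref{eq:submult}, it follows that $n_\ve(Q_I(r^m),r^m)\leq2r^{-m\alpha_I'}$ whenever $m=0$ or $\ve\leq\eta r^m$. Given $s$, take the largest $m\geq0$ with $s\leq\eta r^m$, or $m=0$ if there is none. Then $r^m/s\leq1/(\eta r)$, and
$$\cN(Q_I(s),s)\leq(1+r^{2m}/s^2)\,\cN(Q_I(r^m),r^m).$$
This proves \eqref{eq:oneedge}.

\emph{Step 2: the remaining faces.} In the full model, put $E_I(s)=Q_I(s)\cap\{x^i\geq\frac12\text{ for }i\notin I,\ i\le k\}$. Then
\be\label{eq:EI}n_\ve(E_I(s),s)\leq Cs^{-\alpha_I'},\qquad\ve\leq s\leq1.\ee
This is trivial if $\ve$ exceeds a small constant. Otherwise, begin a round when $Z$ is in $E_I(s)$, and end it when $Z$ has moved a distance $1/4$. No face outside $I$ acts during a round, so \eqref{eq:oneedge} applies to it. By (b), the expected number of rounds begun in $[0,1]$ is bounded.

\emph{Step 3: nested edges.} Let $r=2^{-n}\geq\ve$ with $n\geq1$. To a point $x$ with $\rho(x)\leq r$ assign the \emph{pattern} $(I(x,2^{-m}))_{1\leq m\leq n}$. This is a nonincreasing sequence of sets, each with at least two elements, and there are at most $(n+1)^k$ patterns.

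Suppose a pattern equals $I_l$ for $m_{l-1}<m\leq m_l$, where $0=m_0<m_1<\dots<m_{k'}=n$ and $k'\leq k$. Put $s_l=2^{m_{l-1}-m_l}$. The points with this pattern lie in
$$E=\bigcap_{l\le k'}2^{-m_{l-1}}E_{I_l}(s_l),$$
and they satisfy $\omega(x,r)\leq C\prod_ls_l^{\delta_{I_l}}$. By \eqref{eq:submult} and \eqref{eq:EI}, $n_\ve(E,r)\leq C\prod_ls_l^{-\alpha'_{I_l}}$. By (a), each greedy window contributes at most $C$ to the expectation of $\int(r^{-2}dt+r^{-1}d\bar L)$. Since $\prod_ls_l=r$, summing over patterns gives
$$\E\int_0^1\omega(Z,r)1_{\{\rho(Z)\leq r\}}\big(r^{-2}dt+r^{-1}d\bar L\big)\leq C(n+1)^kr^{3\kappa}\leq Cr^{2\kappa}.$$
For $r=1$ this bound follows from (a). If $r/2<\rho(x)\vee\ve\leq r$, then $\omega(x,\ve)\leq\omega(x,r)$. Multiplying by $r^{-\kappa}$ and summing over dyadic $r\in[\ve,1]$ proves the proposition. \qed

\subsection{Proof of Theorem \ref{thm:iso}}

For the model RBM, let $\ve\downarrow0$ in Proposition \ref{prop:occ}. The integrands tend to infinity on the edges, so Fatou's lemma shows that neither $dt$ nor $d\bar L$ charges them. It also gives
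$$\sup_x\E_x\mathsf O(1)<\infty,\qquad\text{where }\mathsf O(t)=\int_0^t\omega(Z)\big(\rho(Z)^{-2}ds+\rho(Z)^{-1}d\bar L\big).$$
Let $\tau$ be the exit time from $B(x,r)$, where $r\leq1$. Scaling, \eqref{eq:weights} and the geometric tails of exit times give
\be\label{eq:local}\E_{x'}\mathsf O(\tau)\leq C\omega(x,r),\qquad x'\in B(x,r).\ee

Steps 1--5 below treat $\lambda=1$. Let $(g,h)$ be a representative of an element of $\Y$, with norm at most $1$. By Morrey's inequality, $|h|\leq C\omega/\rho$.

\emph{Step 1: reduction to continuous data.} Cover $\{\rho>0\}$ by balls $B(z_l,\rho(z_l)/8)$ whose doubles have bounded overlap. Take a subordinate partition of unity $\chi_l$, and cutoffs $\hat\chi_l$ that equal $1$ on the support of $\chi_l$ and are supported in the doubles. Extend $g$ by zero outside $K$. Solve $-\cL v_l=\chi_lg$ in the full Euclidean ball of radius $\rho(z_l)/2$ about $z_l$, with zero Dirichlet data.

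By the $W^{2,p}$ estimate and Morrey's inequality, $u_0=\sum_l\hat\chi_lv_l$ satisfies $|u_0|\leq C\omega$ and $\norm{u_0}_\X\leq C$. Moreover,
$$g-(1-\cL)u_0=\sum_l[\cL,\hat\chi_l]v_l-u_0$$
is continuous off the edges and bounded by $C\omega/\rho^2$. After subtracting $\cA_1u_0$, we may therefore assume that $g$ has these two properties. Define
\be\label{eq:prob}u(x)=\E_x\int_0^\infty e^{-t}\Big(g(Z)\,dt+\sum_ih_i(Z)\,dL^i\Big).\ee
Then $|u|\leq C$.

\emph{Step 2: oscillation of $u$.} Choose $\kappa'>0$ with $\delta_I+\kappa'<\gamma_I$ whenever $|I|\geq2$. Let $v$ be harmonic in $B(x,r)$, and let $\rho(x)\leq s\leq r\leq1$ with $s>0$. We claim that
\be\label{eq:decay}\osc_{B(x,s)}v\leq C\Big(\frac sr\Big)^{\kappa'}\frac{\omega(x,s)}{\omega(x,r)}\osc_{B(x,r)}v.\ee
Split $[s,r)$ into at most $k$ intervals $[s_1,s_2)$ on each of which $I(x,\cdot)$ is a constant set $I$, necessarily with $|I|\geq2$. It suffices to gain the factor $C(s_1/s_2)^{\delta_I+\kappa'}$ on each interval. This is trivial unless $s_2\geq2(k+1)s_1$. In that case let $\bar x$ be $x$ with its $I$-coordinates set to zero. Then
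$$B(x,s_1)\subseteq B(\bar x,(k+1)s_1)\subseteq B(\bar x,s_2/2)\subseteq B(x,s_2),$$
and $B(\bar x,s_2/2)$ meets no face outside $I$. The definition of $\gamma_I$, after translation and scaling, gives the required factor. This proves \eqref{eq:decay}.

By the Markov property, $u(Z(t))+\int_0^t\big((g-u)(Z)\,ds+\sum_ih_i(Z)\,dL^i\big)$ is a martingale. So by \eqref{eq:local}, $u$ differs on $B(x,r)$ by at most $C\omega(x,r)$ from the harmonic function $x'\mapsto\E_{x'}u(Z(\tau))$. Put $o(r)=\osc_{B(x,r)}u/\omega(x,r)$. Then \eqref{eq:decay} and \eqref{eq:weights} give
$$o(\epsilon r)\leq C\epsilon^{\kappa'}o(r)+C/\epsilon\qquad\text{whenever }\epsilon r\geq\rho(x).$$
Fix $\epsilon$ with $C\epsilon^{\kappa'}\leq1/2$ and iterate from $r=1$. We obtain
\be\label{eq:oscu}\osc_{B(x,r)}u\leq C\omega(x,r),\qquad\rho(x)\leq r\leq1,\ r>0.\ee
In particular, $u$ is continuous at points of the edges.

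\emph{Step 3: regularity off the edges.} We use three classical facts about a half-space $\mathbb H$ with one oblique boundary operator $\cD_i$.
\begin{itemize}
\item[(i)] For $g\in L^p$ and $h_i\in W^{1,p}$, the problem $(1-\cL)v=g$ in $\mathbb H$, $-\cD_iv=h_i$ on $\partial\mathbb H$ has a solution in $W^{2,p}(\mathbb H)$ \cite{ADN,Kr}.
\item[(ii)] The $W^{2,p}$ norm of a function on a ball intersected with $\mathbb H$ is controlled by its $L^p$ norm and these norms of its data on a larger concentric ball \cite{ADN}.
\item[(iii)] For bounded $f$ and $t\leq1$, the RBM semigroup satisfies $\norm{P_t^{\mathbb H}f}_{C^3}\leq Ct^{-3/2}\sup|f|$, and $\cD_iP_t^{\mathbb H}f=0$ on $\partial\mathbb H$. This can be read from the explicit joint law of a one-dimensional RBM and its local time.
\end{itemize}
The same facts hold in the whole space.

Let $\rho(x)>0$. The ball $B=B(x,3\rho(x)/4)$ meets at most one face $F_i$. Cut off $g$ and $h_i$ outside $B$, and let $v$ be given by (i). Then $\nabla v$ and $\cL v$ are continuous, so It\^o's formula applies to $v$ after shifting inward and mollifying. Hence $e^{-t}(u-v)(Z(t))$ is a martingale until $Z$ leaves $B$.

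Put $w_t=e^{-t}P_t^{\mathbb H}((u-v)1_B)$. On any smaller concentric ball, $|w_t-(u-v)|\leq Ce^{-c/t}$. Interpolating between this bound and (iii) shows that $w_{2^{-n}}$ is a Cauchy sequence in $C^2$ there. So $u-v$ is $C^2$ up to the face and $\cD_i(u-v)=0$ on it. The martingale property gives $(1-\cL)(u-v)=0$. Thus $u$ is locally in $W^{2,p}$ and solves $\cA_1u=(g,h)$.

\emph{Step 4: the norm of $u$.} Apply (ii) at scale $\rho(x)$ to $u-u(x)$, and use \eqref{eq:oscu} with $r=\rho(x)$. This gives
$$\rho(x)[\nabla u]_x+\rho(x)^2[D^2u]_x\leq C\omega(x).$$
So $\norm{u}_\X\leq C$, and $\cA_1$ is onto.

\emph{Step 5: uniqueness.} Suppose $u\in\X$ and $\cA_1u=0$. Put $u^\ve(x)=(u*\varphi_\ve)(x+2\ve\one)$. Then $(1-\cL)u^\ve=0$. The derivation of \eqref{eq:bderr}, which uses only \eqref{eq:point} and the boundary condition, gives
$$|\cD_iu^\ve|\leq C\ve^\kappa\,\omega(\cdot,\ve)(\rho\vee\ve)^{-1-\kappa}\qquad\text{on }F_i.$$
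It\^o's formula and Proposition \ref{prop:occ} give $|u^\ve|\leq C\ve^\kappa$. Hence $u=0$.

\emph{Step 6: other values of $\lambda$.} Let $|\lambda|=1$ and $\re\lambda>0$. Let $\cR_\lambda=\int_0^\infty e^{-\lambda t}P_t\,dt$, acting on bounded continuous functions with the supremum norm. We claim that $\norm{\cR_\lambda}\leq C$ uniformly in such $\lambda$. This is clear if $\re\lambda\geq1/2$.

Otherwise put $T=\pi/|\operatorname{Im}\lambda|\in[\pi,4]$, so that $e^{\lambda T}\leq-1$. For $u=\cR_\lambda f$ we have $P_tu=e^{\lambda t}u-\int_0^te^{\lambda(t-s)}P_sf\,ds$. Therefore
$$\norm{P_{2T}u-P_Tu}\geq|e^{\lambda T}(e^{\lambda T}-1)|\,\norm{u}-C\norm{f}\geq2\norm{u}-C\norm{f}.$$
By Lemma \ref{lem:support}, the measures $P_T(x,\cdot)$ and $P_{2T}(x,\cdot)$ share mass $c$, uniformly in $x$. So the left side is at most $(2-2c)\norm{u}$, and the claim follows.

By \eqref{eq:prob}, $\cA_1^{-1}(f,0)=\cR_1f$ for bounded continuous $f$. Hence the equation $\cA_\lambda u=H$ is equivalent to
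$$u+(\lambda-1)\cR_1u=\cA_1^{-1}H.$$
By the resolvent identity, its unique bounded continuous solution is $u=(\mathrm{Id}-(\lambda-1)\cR_\lambda)\cA_1^{-1}H$. The displayed equation then shows that $u\in\X$ and $\norm{u}_\X\leq C\norm{H}_\Y$. Since $C$ is uniform over the open half circle, a Neumann series extends the conclusion to a slightly larger closed arc. \qed

\end{document}
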